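\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\ghat}{\widehat{g}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Linear Stable Sampling Rate: A Short Proof for\\ 2D Wavelet Reconstructions from Fourier Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

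\begin{document}
\maketitle

\begin{abstract}
Adcock, Hansen, Kutyniok and Ma showed that $\Ocal(N)$ Fourier samples suffice for stable reconstruction in the first $N$ compactly supported two-dimensional wavelets. We give a short proof whose analytic ingredients are Parseval's identity, the Cauchy--Schwarz inequality and the continuity of translations in $L^2$. One estimate covers all scaling matrices, all admissible sampling densities, and boundary wavelets. The mesh norm assumption of the original theorem is not needed to bound the subspace angle. It enters only when the samples in a rectangle are counted, and for samples in a suitable parallelogram it can be dropped altogether.
\end{abstract}

\section{Introduction}

In magnetic resonance imaging and related applications, an image is observed through finitely many values of its Fourier transform. Images are usually approximated better by wavelets than by trigonometric polynomials, so one would like to compute a wavelet expansion from such data. The basic question is how many measurements are needed to do this stably.

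\subsection{Generalized sampling}

Generalized sampling, developed by Adcock and Hansen \cite{AH} after work of Unser and Aldroubi \cite{UA}, Eldar \cite{Eldar} and Hrycak and Gr\"ochenig \cite{HG}, fits an element of an $N$-dimensional reconstruction space to the data by least squares. Its accuracy and stability are governed by the angle between this space and the span of the sampling vectors \cite{AHP2}. The number of samples needed to control the angle is called the stable sampling rate.

For wavelets and Fourier samples, Adcock, Hansen and Poon \cite{AHP1} proved that this rate is linear in $N$ in one dimension. Adcock, Hansen, Kutyniok and Ma \cite{AHKM} treated two dimensions, allowing non-diagonal scaling matrices under an assumption on a mesh norm. Nonuniform samples were studied by Adcock, Gataric and Hansen \cite{AGH1} in one dimension, and by Adcock, Gataric and Romero \cite{AGR}, whose sufficient condition for 2D wavelets takes \cite{AHKM} as an input.

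\subsection{Our contribution}

We reprove the main theorem of \cite{AHKM}, Theorem 3.4 there, in a stronger form. (Numbers refer to the arXiv version.) The original proof factors the Fourier transform of a function in the reconstruction space into a trigonometric polynomial and the transform of the scaling function. It then needs explicit bounds on the degree of the polynomial, a Marcinkiewicz--Zygmund type inequality based on Voronoi regions, a periodization argument for a special sampling density, and a lemma for passing to other densities. Boundary wavelets require a second proof, which uses pointwise Fourier decay.

We replace all of these steps by two observations.
\begin{enumerate}
\item A function that changes little under small translations has little energy in its high-frequency samples.
\item A function built from shifts of finitely many compactly supported generators changes little under translations that are small relative to its scale.
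\end{enumerate}
Each takes a few lines to prove. The Fourier transform of the scaling function never appears, and the theorem on boundary wavelets, \cite[Thm.~4.3]{AHKM}, follows from the same estimate.

Both observations are classical in kind. The first is the truncation inequality from the proof of L\'evy's continuity theorem \cite[Sec.~3.3]{Durrett}, applied to a discrete measure. Its analogue for the continuous Fourier transform underlies Pego's compactness criterion \cite{Pego}. The second is the finite overlap argument behind inverse estimates for wavelet spaces \cite[Ch.~3]{Cohen}. Reducing the angle to a high-frequency tail is also standard \cite{AHKM,AGH1,AGR}. The work closest in spirit is \cite{AGH2}, where such tails are bounded through spatial quantities for piecewise $H^1$ functions of one variable, by comparison with piecewise constants. Our contribution is to combine the two observations directly on the sampling lattice. We have not found this argument in the literature on the stable sampling rate.

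Section~\ref{sec:gs} fixes notation. Sections~\ref{sec:wav} and~\ref{sec:bdy} state the results for compactly supported wavelets and for boundary wavelets. Sections~\ref{sec:proof} and~\ref{sec:proofbdy} contain the proofs.

\section{Generalized Sampling}\label{sec:gs}

\subsection{General Setting}

We work in $L^2(\R^2)$ and write $\ghat(\xi)=\int g(x)e^{-2\pi i\langle \xi,x\rangle}\,dx$ and $\tau_hg=g(\cdot-h)$. All squares have sides parallel to the axes. If $g$ is supported in a square of side at most $1/\eps$, then Parseval's identity on a surrounding square of side exactly $1/\eps$ gives
\begin{equation}\label{eq:parseval}
\sum_{l\in\Z^2}\eps^2|\ghat(\eps l)|^2=\|g\|^2 .
\end{equation}

Fix such a square $Q$. The sampling vectors and sampling spaces are
\[
s_l^{(\eps)}=\eps\, e^{2\pi i\eps\langle l,\cdot\rangle}\chi_Q,\qquad
\Scal_I^{(\eps)}=\spann\{s_l^{(\eps)}:l\in I\},\qquad I\subset\Z^2\text{ finite}.
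\]
For $M\in\N^2$ we put $I_M=\{l\in\Z^2:|l_1|\le M_1,\ |l_2|\le M_2\}$ and $\Scal_M^{(\eps)}=\Scal_{I_M}^{(\eps)}$.

Let $P$ be the orthogonal projection onto $\Scal_I^{(\eps)}$, and let $f\in L^2(Q)$. Then $Pf$ lies in $L^2(Q)$ and has the same samples as $f$ for $l\in I$. Applying \eqref{eq:parseval} to $Pf$ and to $f$ gives
\begin{equation}\label{eq:tail}
\|Pf\|^2\ \ge\ \sum_{l\in I}|\langle f,s_l^{(\eps)}\rangle|^2\ =\ \|f\|^2-\sum_{l\notin I}\eps^2|\fhat(\eps l)|^2 .
\end{equation}
This holds whether or not the sampling vectors are orthonormal. All our lower bounds are proved for the middle term.

\subsection{Stable Sampling Rate}

For an $N$-dimensional reconstruction space $\Rcal_N\subset L^2(Q)$, let
\[
\cos\omega(\Rcal_N,\Scal_I^{(\eps)})=\inf\{\|Pf\|:f\in\Rcal_N,\ \|f\|=1\}.
\]
For orthonormal sampling vectors, the reciprocal of this number is both the quasi-optimality constant and the condition number of generalized sampling \cite{AHP2}. For $\theta>1$ and fixed $\eps$, the \emph{stable sampling rate} is
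\[
\Theta(N,\theta)=\min\{\#I_M:\cos\omega(\Rcal_N,\Scal_M^{(\eps)})>1/\theta\}.
\]

\section{Linear Sampling Rate for Compactly Supported Wavelets}\label{sec:wav}

\subsection{Sampling and Reconstruction Spaces}

The setting is that of \cite[Sec.~3]{AHKM}. Let $A$ be a scaling matrix, that is, a $2\times2$ matrix with non-negative integer entries whose eigenvalues exceed one in modulus. Put $q=|\det A|$. Denote the row sums of $A^j$ by $r_1^{(j)},r_2^{(j)}$ and its column sums by $c_1^{(j)},c_2^{(j)}$. In the notation of \cite{AHKM}, $c_1^{(j)}=\lambda_1^{(j)}+\lambda_3^{(j)}$ and $c_2^{(j)}=\lambda_2^{(j)}+\lambda_4^{(j)}$. Since the entries are non-negative,
\begin{equation}\label{eq:sums}
r_1^{(j)}r_2^{(j)}\ge q^j,\qquad c_1^{(j)}c_2^{(j)}\ge q^j .
\end{equation}

Let $(V_j)_{j\in\Z}$ be a multiresolution analysis for $A$, with scaling function $\phi$ and wavelets $\psi^1,\dots,\psi^{q-1}$ supported in $[0,a]^2$, $a\in\N$. Thus $V_j\subset V_{j+1}$, the functions $\phi_{j,m}=q^{j/2}\phi(A^j\cdot-m)$, $m\in\Z^2$, form an orthonormal basis of $V_j$, and the functions $\psi^p_{j,m}=q^{j/2}\psi^p(A^j\cdot-m)$ form an orthonormal basis of $V_{j+1}\ominus V_j$.

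The reconstruction space $\Rcal_{N_J}$ is spanned by
\[
\{\phi_{0,m}:|m_1|,|m_2|<a\}\ \cup\ \{\psi^p_{j,m}:0\le j<J,\ 1\le p<q,\ -a<m_i<a\,r_i^{(j)}\text{ for }i=1,2\}.
\]
By \eqref{eq:sums}, its dimension satisfies
\begin{equation}\label{eq:NJ}
N_J=(2a-1)^2+(q-1)\sum_{j=0}^{J-1}\prod_{i=1}^2\bigl(a\,r_i^{(j)}+a-1\bigr)\ \ge\ 1+(q-1)\sum_{j=0}^{J-1}q^j=q^J .
\end{equation}
As in \cite{AHKM}, it is a standing hypothesis that these functions are supported in a square $Q=[-T_1,T_2]^2$, and that $0<\eps\le1/(T_1+T_2)$. Hence
\[
\Rcal_{N_J}\subset V_J\cap L^2(Q).
\]

\subsection{Main Result}

We first recall the additional assumption made in \cite[(3.4)]{AHKM}. Let $\delta_J$ be the mesh norm of the grid $\eps A^{-J}\Z^2$, that is, the largest $\ell^\infty$ distance from a point of the plane to the grid. Let $L_J$ be a number such that $\Rcal_{N_J}\subset\spann\{\phi_{J,m}:\|m\|_\infty\le L_J\}$. The assumption is that, for some $\eps$ independent of $J$,
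\[
\delta_J<\frac{\log(1+\mu_J^{-1/2})}{4\pi L_J}.
\]
Here $\mu_J$ is the area $4M_1M_2$ of the sampling rectangle in the statement of the assumption, and the rescaled area $4\eps^2q^{-J}M_1M_2$ in its application \cite[Thm.~6.10]{AHKM}. The rectangles in question have $M_i$ at least a fixed positive multiple of $c_i^{(J)}$. So, by \eqref{eq:sums}, $\mu_J$ is bounded away from zero in both versions, and either version implies
\begin{equation}\label{eq:mesh}
\sup_{J}\ \delta_JL_J<\infty .
\end{equation}
We use only this consequence, and only in the last part of the theorem.

\begin{theorem}\label{thm:main}
Let $\theta>1$. There is a constant $S\ge1$, depending only on $\phi$, $a$ and $\theta$, such that the following hold for every $0<\eps\le1/(T_1+T_2)$.
\begin{enumerate}
\item[(i)] If $J\in\N$ and $M_i\ge c_i^{(J)}S/\eps$ for $i=1,2$, then
\[
\cos\omega(\Rcal_{N_J},\Scal_M^{(\eps)})>\frac1\theta .
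\]
\item[(ii)] The same bound holds if $I_M$ is replaced by its subset $\Lambda_J=\Z^2\cap(A^J)^T[-S/\eps,S/\eps]^2$, and
\[
\#\Lambda_J\le(2S/\eps+1)^2N_J .
\]
\item[(iii)] If \eqref{eq:mesh} holds, or if $A$ is diagonal, then $\Theta(N_J,\theta)=\Ocal(N_J)$ as $J\to\infty$.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) contain \cite[Thm.~3.4]{AHKM}. Part (ii) says that linearly many samples suffice with no condition on the mesh. The following example, which is not used in the proofs, shows that some condition is needed in (iii), where a whole rectangle is sampled.

\begin{example}
Let $A=\left(\begin{smallmatrix}2&0\\1&3\end{smallmatrix}\right)$. In the coordinates $u=(x_1,x_1+x_2)$, which preserve $\Z^2$, this matrix acts as $\diag(2,3)$. The indicator $\phi$ of $E=\{x:u\in[0,1]\times[1,2]\}\subset[0,2]^2$ is therefore a Haar scaling function, with five wavelets supported in $E$. Take $a=2$. We have $r_1^{(j)}=2^j$ and $r_2^{(j)}=2\cdot3^j-2^j$, so $N_J\asymp6^J$. The support of $\psi^p_{j,m}$ lies in
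\[
\{x: u_1\in2^{-j}(m_1+[0,1]),\ u_2\in3^{-j}(m_1+m_2+[1,2])\},
\]
so all reconstruction functions are supported in one square $Q$. Let $1/\eps$ be its side.

The unit vector $f=\psi^1_{J-1,0}\in\Rcal_{N_J}$ is supported in $A^{1-J}E$. This set meets each horizontal or vertical line in length at most $3^{1-J}$. On a line in the $i$th direction, $g\in\Scal_M^{(\eps)}$ is a trigonometric polynomial with $2M_i+1$ terms, restricted to one period. Hence $|g|^2\le\eps(2M_i+1)\int|g|^2\,dx_i$ on that line, and
\[
|\langle f,g\rangle|^2\le\int_{A^{1-J}E}|g|^2\le3^{1-J}\eps(2M_i+1)\|g\|^2,\qquad i=1,2 .
\]
A cosine above $1/\theta$ thus forces $2M_i+1>3^{J-1}/(\eps\theta^2)$ for both $i$. So $\Theta(N_J,\theta)\gtrsim9^J$, although $\Ocal(6^J)$ samples suffice by (ii).
\end{example}

\section{Linear Sampling Rate for Boundary Wavelets}\label{sec:bdy}

\subsection{Sampling and Reconstruction Spaces}

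Fix a number $p$ of vanishing moments, and let $J_0$ be the least integer with $2^{J_0}\ge2p$. We use the following facts about the construction of Cohen, Daubechies and Vial \cite{CDV}. There are compactly supported functions $\phi,\phi_k^{\rm left},\phi_k^{\rm right}\in L^2(\R)$, $0\le k<p$, such that for each $J\ge J_0$ the functions
\begin{equation}\label{eq:cdv}
\phi^{\rm b}_{J,n}(x)=2^{J/2}\begin{cases}
\phi_n^{\rm left}(2^Jx),&0\le n<p,\\
\phi(2^Jx-n),&p\le n<2^J-p,\\
\phi_{2^J-1-n}^{\rm right}(2^J(x-1)),&2^J-p\le n<2^J,
\end{cases}
\end{equation}
are orthonormal and supported in $[0,1]$. Their spans $V_J^{\rm b}$ increase with $J$, and the wavelets of scale $J$ span $V_{J+1}^{\rm b}\ominus V_J^{\rm b}$.

The 2D scaling functions of scale $J_0$ and the 2D wavelets of scales $J_0,\dots,J-1$ therefore span
\[
\Rcal_{N_J}=V_J^{\rm b}\otimes V_J^{\rm b},\qquad N_J=4^J .
\]
For the sampling space we take $Q=[0,1]^2$ and $0<\eps\le1$.

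\subsection{Main Result}

\begin{theorem}\label{thm:bdy}
Let $\theta>1$. There is a constant $S\ge1$, independent of $J$ and $\eps$, such that
\[
\cos\omega(\Rcal_{N_J},\Scal_M^{(\eps)})>\frac1\theta
\]
whenever $J\ge J_0$, $0<\eps\le1$ and $M_1,M_2\ge2^JS/\eps$. In particular, $\Theta(N_J,\theta)=\Ocal(N_J)$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Structure of the Proof}\label{sec:structure}

Let $\Fcal\subset L^2(\R^2)$ be a finite set of functions supported in $[-b,b]^2$, $b\in\N$, and put
\[
w(r)=\max_{\gamma\in\Fcal}\ \sup_{\|y\|_\infty\le r}\|\gamma-\tau_y\gamma\| .
\]
Translation is continuous in $L^2$, so $w(r)\to0$ as $r\to0$. Given $\theta>1$, we can therefore fix $S\ge1$ with
\begin{equation}\label{eq:S}
16(b+1)^2\,w(1/S)^2<1-\theta^{-2}.
\end{equation}
For an invertible real $2\times2$ matrix $D$, consider the locally finite sums
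\begin{equation}\label{eq:f}
f=|\det D|^{1/2}\sum_{m\in\Z^2}\alpha_m\,\gamma_m(D\cdot-m),\qquad\gamma_m\in\Fcal,\quad\alpha\in\ell^2(\Z^2).
\end{equation}
Both theorems rest on the following estimate, proved in Subsection~\ref{sec:aux}.

\begin{prop}\label{prop:tail}
Let $f$ be of the form \eqref{eq:f} and supported in a square of side at most $1/\eps$. Let $S\ge1$ and $\Lambda=\Z^2\cap D^T[-S/\eps,S/\eps]^2$. Then
\[
\sum_{l\notin\Lambda}\eps^2|\fhat(\eps l)|^2\le16(b+1)^2\,w(1/S)^2\,\|\alpha\|_{\ell^2}^2 .
\]
\end{prop}

For Theorem~\ref{thm:main}, take $\Fcal=\{\phi\}$, $b=a$, $D=A^J$, and $S$ as in \eqref{eq:S}. Every $f\in\Rcal_{N_J}\subset V_J\cap L^2(Q)$ has the form \eqref{eq:f} with $\|\alpha\|_{\ell^2}=\|f\|$. By \eqref{eq:tail}, the proposition and \eqref{eq:S},
\begin{equation}\label{eq:angle}
\cos^2\omega(\Rcal_{N_J},\Scal_I^{(\eps)})\ge1-16(b+1)^2\,w(1/S)^2>\theta^{-2}\qquad\text{for all finite }I\supset\Lambda_J .
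\end{equation}
The $i$th row of $(A^J)^T$ has sum $c_i^{(J)}$, so every $l\in\Lambda_J$ satisfies $|l_i|\le c_i^{(J)}S/\eps$. Hence $\Lambda_J\subset I_M$ for $M$ as in (i). This proves (i) and the angle bound in (ii). The samples are counted in Subsection~\ref{sec:count}.

\subsection{Auxiliary Results}\label{sec:aux}

\begin{lem}\label{lem:levy}
Let $f\in L^2(\R^2)$ be supported in a square $Q$ of side at most $1/\eps$, and let $h\in\R^2$. Then
\[
\sum_{l\,:\,|\langle\eps l,h\rangle|\ge1}\eps^2|\fhat(\eps l)|^2\le2\int_0^1\|f-\tau_{th}f\|^2\,dt .
\]
\end{lem}

\begin{proof}
Write $g=f-\tau_{th}f$ as $g\chi_Q+g(1-\chi_Q)$. The two pieces are orthogonal and are supported in the squares $Q$ and $Q+th$. Applying \eqref{eq:parseval} to each, and using $|u+v|^2\le2|u|^2+2|v|^2$, we obtain
\[
\sum_{l\in\Z^2}\bigl|1-e^{-2\pi it\langle\eps l,h\rangle}\bigr|^2\,\eps^2|\fhat(\eps l)|^2=\sum_{l\in\Z^2}\eps^2|\ghat(\eps l)|^2\le2\|f-\tau_{th}f\|^2 .
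\]
Now integrate over $t\in[0,1]$ and use
\[
\int_0^1|1-e^{-2\pi its}|^2\,dt=2-\frac{\sin2\pi s}{\pi s}\ge1\qquad\text{for }|s|\ge1 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:overlap}
Let $f$ be of the form \eqref{eq:f}, and let $\|y\|_\infty\le r\le1$. Then
\[
\|f-\tau_{D^{-1}y}f\|^2\le4(b+1)^2\,w(r)^2\,\|\alpha\|_{\ell^2}^2 .
\]
\end{lem}

\begin{proof}
The functions $g_m=\gamma_m-\tau_y\gamma_m$ have norm at most $w(r)$ and are supported in $[-b-1,b+1]^2$. Almost every point lies in exactly $4(b+1)^2$ integer translates of this square. The substitution $z=Dx$ and the Cauchy--Schwarz inequality therefore give
\[
\|f-\tau_{D^{-1}y}f\|^2=\int\Bigl|\sum_m\alpha_mg_m(z-m)\Bigr|^2dz\le4(b+1)^2\sum_m|\alpha_m|^2\|g_m\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Let $e_1,e_2$ be the coordinate vectors and $h_i=D^{-1}e_i/S$. If $l\notin\Lambda$, then some coordinate of $(D^T)^{-1}l$ exceeds $S/\eps$ in modulus. This means that $|\langle\eps l,h_i\rangle|>1$ for $i=1$ or $i=2$. By Lemma~\ref{lem:levy}, and then Lemma~\ref{lem:overlap} with $y=te_i/S$,
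\[
\sum_{l\notin\Lambda}\eps^2|\fhat(\eps l)|^2\le2\sum_{i=1}^2\int_0^1\|f-\tau_{th_i}f\|^2\,dt\le16(b+1)^2\,w(1/S)^2\,\|\alpha\|_{\ell^2}^2 .\qedhere
\]
\end{proof}

\subsection{Counting the Samples}\label{sec:count}

The lattice $(A^J)^T\Z^2$ has $q^J$ cosets in $\Z^2$. Each coset has at most $(2S/\eps+1)^2$ points in $(A^J)^T[-S/\eps,S/\eps]^2$. Since $q^J\le N_J$ by \eqref{eq:NJ}, this completes the proof of (ii).

For (iii), take $M_i=\lceil c_i^{(J)}S/\eps\rceil$ in (i). This gives
\[
\Theta(N_J,\theta)\le(2S/\eps+3)^2\,c_1^{(J)}c_2^{(J)},
\]
so by \eqref{eq:NJ} it suffices to show that $c_1^{(J)}c_2^{(J)}=\Ocal(q^J)$. For diagonal $A$ this product equals $q^J$.

Suppose instead that \eqref{eq:mesh} holds. The squares of side $2\delta_J$ centred at the points of $\eps A^{-J}\Z^2$ cover the plane, so $4\delta_J^2\ge\eps^2q^{-J}$. Hence $L_J=\Ocal(q^{J/2})$. Since $\phi\in\Rcal_{N_J}$ is a combination of the $\phi_{J,m}$ with $\|m\|_\infty\le L_J$, we have
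\[
\|A^Jx\|_\infty\le L_J+a\qquad\text{for all }x\in\supp\phi .
\]
The support of $\phi$ has positive area, so it contains a basis of $\R^2$, which we fix independently of $J$. It follows that all entries of $A^J$ are $\Ocal(q^{J/2})$, and so $c_1^{(J)}c_2^{(J)}=\Ocal(q^J)$. This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:bdy}}\label{sec:proofbdy}

By \eqref{eq:cdv}, each $\phi^{\rm b}_{J,n}$ equals $2^{J/2}\gamma(2^J\cdot-n)$, where $\gamma$ is one of the $2p+1$ functions
\[
\phi,\qquad\phi_k^{\rm left}(\cdot+k),\qquad\phi_k^{\rm right}(\cdot-k-1),\qquad0\le k<p .
\]
Let $\Fcal$ consist of the tensor products of two such functions. This is a finite set of compactly supported functions, independent of $J$. Choose $b$ accordingly and $S$ as in \eqref{eq:S}.

Every $f\in\Rcal_{N_J}$ is supported in $[0,1]^2$ and has the form \eqref{eq:f} with $D=\diag(2^J,2^J)$ and $\|\alpha\|_{\ell^2}=\|f\|$. The set $\Lambda$ of Proposition~\ref{prop:tail} lies in $I_M$ once $M_1,M_2\ge2^JS/\eps$, so the angle bound follows as in \eqref{eq:angle}. Taking $M_1=M_2=\lceil2^JS/\eps\rceil$ gives $\Theta(N_J,\theta)\le(2S/\eps+3)^2N_J$. \qed

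\begin{rem}
Orthonormality was used in the angle bounds only to compare $\|\alpha\|_{\ell^2}$ with $\|f\|$, so a lower Riesz bound uniform in $J$ would suffice, with a larger $S$. Proposition~\ref{prop:tail} also holds in $\R^d$ with the same proof, with $\eps^d$ in place of $\eps^2$ and $2d(2b+2)^d$ in place of $16(b+1)^2$.
\end{rem}

\end{document}
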